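\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}

\title[The Erd\H{o}s similarity problem for random sets]
{The Erd\H{o}s similarity problem for random sets: a sharp threshold for adjacent ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80, 60D05}
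\keywords{Erd\H{o}s similarity conjecture, affine copy, null sequence,
random cut-out, second moment method}

\begin{document}

\begin{abstract}
Let $(a_n)$ be a positive null sequence with $a_{n+1}/a_n\le(\log n)^{-c}$
for some $c>0$ and all large $n$. Delete intervals from $[0,1]$
independently, with arbitrary positions, lengths and probabilities, subject
only to a positive lower bound on the probability that a point survives.
We prove that almost every surviving point is then the limit of an affine
copy of $(a_n)$ that survives entirely. The same holds in almost every
dyadic rearrangement of an arbitrary measurable set. Both statements fail
for lacunary sequences with $a_{n+1}/a_n\ge(\log n)^{-o(1)}$. This
determines how far the random constructions used for geometric sequences
can be taken. It does not decide the Erd\H{o}s similarity conjecture.
\end{abstract}

\maketitle

\section{Introduction}

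Write $m$ for Lebesgue measure. One calls $A\subset\R$ \emph{measure
universal} when each measurable set $E$ with $m(E)>0$ includes $x+sA$ for
some $x\in\R$ and $s\ne0$. Finite sets have this property, and
Erd\H{o}s~\cite{Erdos} conjectured that infinite sets never do; the
survey~\cite{JLM} describes the history. The essential case is a positive
null sequence $(a_n)$. For such a sequence put
\[
 S(E,x)=\{s>0:\ x+sa_n\in E\text{ for all }n\ge1\}.
\]

The conjecture was recently proved for geometric sequences, and then for
sequences with adjacent ratios bounded below, by deleting intervals at
random. We show that every construction of this kind fails once the ratios
tend to zero like a power of $1/\log n$.

Let $(I_i)$ be a sequence of open intervals, and delete $I_i$ with
probability $p_i$, independently for different $i$. The part $E$ of $[0,1]$
that remains is a \emph{random cut-out}. We call it \emph{nondegenerate} if
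\[
 \inf_{y\in\R}\ \prod_{i:\,y\in I_i}(1-p_i)>0.
\]
The intervals may overlap and may be placed in any way that depends on
$(a_n)$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $a_n>0$, and suppose that for some $c>0$ and all large $n$,
\begin{equation}\label{eq:hyp}
 \frac{a_{n+1}}{a_n}\le(\log n)^{-c}.
\end{equation}
Let $E$ be a nondegenerate random cut-out. Almost surely, $S(E,x)$ has
Hausdorff dimension one for almost every $x\in E$.
\end{theorem}

The hypothesis holds for $1/n!$, $2^{-n^2}$ and $2^{-2^n}$. With the
deletion probabilities restricted to $0$ and $1$ instead, the same
conclusion would be a counterexample to the conjecture.

The second result starts from an arbitrary measurable set. Let $\cD_k$ be
the family of intervals $[j2^{-k},(j+1)2^{-k})$, $j\in\Z$, and let $I_k(y)$
be the one containing $y$. Attach an independent fair bit $\xi_I$ to each
dyadic interval $I\subset[0,1)$. If $y\in[0,1)$ has binary digits $y_k$,
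terminating when possible, define
\[
 g(y)=\sum_{k\ge1}\bigl(y_k\oplus\xi_{I_{k-1}(y)}\bigr)2^{-k},
 \qquad E^g=\{y\in[0,1):g(y)\in E\},
\]
where $\oplus$ is addition modulo two. This \emph{random rearrangement}
swaps the two halves of each dyadic interval with probability $1/2$. It
preserves $m$ and induces a permutation $I\mapsto gI$ of the dyadic
subintervals of $[0,1)$ of each length. The density of $E^g$ in $I$ equals
that of $E$ in $gI$.

\begin{theorem}\label{thm:rearrange}
Assume~\eqref{eq:hyp}, and let $E\subset[0,1]$ be measurable. Almost
surely, $S(E^g,x)$ has Hausdorff dimension one for almost every $x\in E^g$.
\end{theorem}

Condition~\eqref{eq:hyp} is sharp in both theorems.

\begin{theorem}\label{thm:sharp}
Suppose that $0<a_{n+1}\le a_n/2$ for all $n$, and that
$\log(a_n/a_{n+1})=o(\log\log n)$. Let $\eta\in(0,1)$.
\begin{enumerate}
\item[(a)] There is a random cut-out $E$, in which every point of $[0,1]$
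survives with probability at least $1-\eta$, such that almost surely
$S(E,x)=\varnothing$ for almost every $x$.
\item[(b)] There is a measurable $E\subset[0,1]$ with $m(E)>1-\eta$ such
that almost surely $S(E^g,x)=\varnothing$ for almost every $x$.
\end{enumerate}
\end{theorem}

These theorems concern random sets. They do not show that any infinite set
is measure universal, and the conjecture itself is not settled here.

The first cases of the conjecture, sequences with $a_{n+1}/a_n\to1$, are
due to Falconer~\cite{Falconer} and Eigen~\cite{Eigen}.
Kolountzakis~\cite{Kol} introduced independent deletion of intervals into
the problem. His criterion, also treated by Chleb\'ik~\cite{Chlebik},
requires $N$ points of $A$ whose smallest gap is $e^{-o(N)}$ times their
diameter. Burgin and Yip~\cite{BY} extended this construction to polynomial
images. Geometric sequences lie just outside the criterion. They were
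handled in~\cite{OAIdyadic,OAIgeometric} by a random construction on a
finite tree, for which see also Iosevich and Yavicoli~\cite{IY}. Jiang and
Xi~\cite{JX} adapted the tree to all sequences with
$\liminf a_{n+1}/a_n>0$, and observed that the conjecture reduces to
sequences whose ratios tend to zero. Theorem~\ref{thm:sharp} uses their
construction unchanged; we only keep track of its size.
Theorems~\ref{thm:main} and~\ref{thm:rearrange} show that no other choice
of intervals, probabilities or tree improves the resulting threshold.

A different method goes back to Bourgain's theorem~\cite{Bourgain} on sums
of three infinite sets, and was developed by Mooroogen and
Yavicoli~\cite{MY}. There one random choice controls many intervals in
arithmetic position, so our theorems do not apply. The conjecture is also
known for uncountable analytic sets~\cite{Yav}, and Yip~\cite{Yip} has
settled its analogue for unbounded sets.

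In the direction of finding copies, Feng, Lai and Xiong~\cite{FLX} embedded
every sequence with $\limsup a_{n+1}/a_n<1$ in every set of positive
measure by a bi-Lipschitz map. The maps in the present paper are affine.
Kolountzakis~\cite{Kol} showed that, for every infinite set, a set of
positive measure can exclude almost all dilations; see also Kulkarni and
Mora Cu\'ellar~\cite{KM}. We therefore look for the dilation in the support
of a limit measure, which may be singular.

Two standard tools are used. One is the second moment method for
multiplicative martingales, as in Kahane~\cite{Kahane} and
Lyons~\cite{Lyons}. The other is the energy inequality for increasing
processes; see Garsia~\cite{Garsia}.

\subsection{Outline of the proof}
Fix a center $x$. Each dilation $t$ receives a weight of mean one, which
vanishes if a point of the corresponding copy is lost. Two dilations at
distance $2^{-J}$ are correlated only through the first $J$ scales below
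each term of the sequence. The second moment is bounded if the total
contribution of these scales is at most a small multiple of $J$, for
every $J$.

As a function of $x$, this contribution has an exponential tail, on the
scale of the number of terms in $J$ consecutive dyadic scales. It is enough
to control $J=2^j$. Summing the tail over $j$ produces the double logarithm
in the threshold. For cut-outs we must also control the dependence on $t$,
and this follows from an almost orthogonality estimate.

\section{Scale counts and a quantitative statement}

For a finite or infinite sequence $(b_n)$ of distinct positive numbers, let
\[
 \Pi(J)=\sup_{r>0}\#\{n:r\le b_n<2^Jr\}.
\]
This function does not change when the sequence is dilated.

\begin{lemma}\label{lem:count}
Assume~\eqref{eq:hyp}, and list the distinct values of $(a_n)$ in
decreasing order. Then $a_{n+1}\le\beta a_n$ for all $n$ and some
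$\beta<1$, and for some $\lambda>0$,
\begin{equation}\label{eq:series}
 \sum_{j\ge0}\exp\bigl(-\lambda2^j/\Pi(2^j)\bigr)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
The new listing agrees with the old one, up to a shift of the index, from
some point on. Its ratios are less than one and tend to zero, which gives
$\beta$. For large $J$, terms of index at least $\sqrt J$ have logarithms
separated by at least $c'\log\log J$, with $c'>0$. Hence
$\Pi(J)=O(J/\log\log J)$. The $j$th term of~\eqref{eq:series} is then at
most $j^{-2}$ for large $j$, provided that $\lambda$ is large.
\end{proof}

For a random cut-out, write
\[
 q_i=-\log(1-p_i),\qquad \Gamma=\sup_y\sum_{i:\,y\in I_i}q_i.
\]
Nondegeneracy means that $\Gamma<\infty$. In the next proposition, $x$ is
uniformly distributed in $[0,1)$ and independent of the other random
choices. A statement holds \emph{with error at most $r$} if it holds
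outside a measurable event of probability at most $r$.

\begin{proposition}\label{prop:main}
Let $\beta,\sigma,\varepsilon\in(0,1)$. There are $C,\kappa>0$, depending
only on these numbers, with the following property. Let $(b_n)$ be a finite
or infinite positive sequence with $b_1\le1$ and $b_{n+1}\le\beta b_n$. For
$\theta\in(0,1/2]$, put
\[
 R(\theta)=2\sum_{j\ge0}\exp\Bigl(-\frac{\kappa2^j}{\theta\,\Pi(2^j)}\Bigr).
\]
\begin{enumerate}
\item[(a)] Let $B$ be the union of the deleted intervals of a nondegenerate
random cut-out, and let $\tau=\sum_iq_im(I_i)<\infty$. With error at most
$\varepsilon+C(1+\Gamma)\tau/\theta+R(\theta)$,
\[
 \dim_H\{t\in[1,2]:x+tb_n\notin B\text{ for all }n\}\ge\sigma.
\]
\item[(b)] Let $K\subset[0,1]$ be compact, and let $\tau=1-m(K)$. With
error at most $\varepsilon+2b_1+C\tau/\theta+R(\theta)$,
\[
 \dim_H\{t\in[1,2]:x+tb_n\in K^g\text{ for all }n\}\ge\sigma.
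\]
\end{enumerate}
\end{proposition}

The proof occupies Sections~\ref{sec:centers} and~\ref{sec:moments}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rearrange} from
Proposition~\ref{prop:main}]
List the sequence as in Lemma~\ref{lem:count}, and fix
$\sigma,\varepsilon\in(0,1)$. By~\eqref{eq:series} and dominated
convergence, we can choose $\theta$ with $R(\theta)\le\varepsilon$ for
every dilate of $(a_n)$.

For Theorem~\ref{thm:main}, replace each interval by its intersection with
$(-1,2)$. Then $\sum_iq_im(I_i)\le3\Gamma$. Choose $i_0$ so that
\[
 C(1+\Gamma)\sum_{i>i_0}q_im(I_i)\le\varepsilon\theta.
\]
Let $V$ be the closed $2s_0a_1$-neighborhood of the finite set consisting
of $0$, $1$ and the endpoints of $I_1,\ldots,I_{i_0}$. Choose $s_0>0$ so
small that $m(V)\le\varepsilon$. If $x\in E\setminus V$, then
$[x,x+2s_0a_1]$ lies in $[0,1]$ and misses every deleted interval of index
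at most $i_0$. Apply part~(a) to the remaining intervals and to
$b_n=s_0a_n$. With error at most $4\varepsilon$, either $x\notin E$ or
$\dim_HS(E,x)\ge\sigma$. Let $\varepsilon\to0$, then let $\sigma\to1$ along
a sequence, and use Fubini's theorem.

For Theorem~\ref{thm:rearrange}, choose a compact $K\subset E$ with
$m(E\setminus K)\le\varepsilon$. By the density theorem, there is $k$ such
that the intervals of $\cD_k$ in which $K$ has density at least
$1-\varepsilon\theta/C$ contain all of $K$ except a set of measure
$\varepsilon$. Condition on the bits of the intervals longer than $2^{-k}$.
For $I\in\cD_k$ contained in $[0,1)$, the map from $I$ to the closure of
$gI$ is, after rescaling, a random rearrangement. Whenever $gI$ is one of
the intervals just selected, apply part~(b) to this map, with $b_n=s_0a_n$
and $2s_0a_1\le\varepsilon$. Averaging over $I$ shows that, with error at
most $6\varepsilon$, either $x\notin E^g$ or $\dim_HS(E^g,x)\ge\sigma$. We
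finish as before.
\end{proof}

\section{Grids and regular centers}\label{sec:centers}

\subsection{Separated ranges}
Fix $(b_n)$ as in Proposition~\ref{prop:main}. Set $\rho=(1-\beta)/4$ and
$L=\lceil4/\rho\rceil$, and define integers $1\le k_1\le k_2\le\cdots$ by
\begin{equation}\label{eq:levels}
 2^{-k_n}\le\rho b_n<2^{1-k_n}.
\end{equation}
Only dilations $t=1+\rho u$ with $u\in[0,1]$ will be used. Write
\[
 y_n(u)=x+(1+\rho u)b_n,\qquad Y_n=\{y_n(u):0\le u\le1\}.
\]
For $I\in\cD_k$, let $I^*$ be the union of $I$ and the next $L$ intervals
of $\cD_k$ to its right. We record three facts.
\begin{enumerate}
\item[(G1)] We have $(1+\rho)b_n<L2^{-k_n}$, so $Y_n\subset I_{k_n}(x)^*$.
\item[(G2)] An interval of length at most $2^{-k_n}$ that meets $Y_n$ lies
in $x+[1-\rho,1+2\rho]b_n$. These ranges are disjoint for different $n$,
because $\beta(1+2\rho)<1-\rho$.
\item[(G3)] For each $k$, at most $\Pi(J)$ indices $n$ satisfy
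$k_n<k\le k_n+J$. Indeed, these inequalities imply
$2^{1-k}\le\rho b_n<2^{1-k+J}$.
\end{enumerate}

\subsection{An exponential estimate}
We include the short proof of the energy inequality.

\begin{lemma}\label{lem:energy}
Let $W_n\ge0$ be adapted to a filtration $(\cG_n)$, and suppose that
$\EE[\sum_{i\ge n}W_i\mid\cG_n]\le v$ for all $n$, where $v>0$. Then
$\PP(\sum_nW_n>z)\le2e^{-z/(2v)}$ for $z>0$.
\end{lemma}

\begin{proof}
For an integer $p\ge1$,
\[
 \Bigl(\sum_nW_n\Bigr)^p\le p!\sum_{n_1\le\cdots\le n_p}W_{n_1}\cdots W_{n_p}.
\]
Sum first over $n_p$, conditioning on $\cG_{n_{p-1}}$, and repeat. The
expectation is at most $p!\,v^p$. Thus $\EE\exp(\sum_nW_n/(2v))\le2$.
\end{proof}

Let $w_k\ge0$, $k\in\Z$, be functions on $\R$ with integrable sum $w$.
Define
\[
 \phi_{n,J}=\sum_{k_n<k\le k_n+J}w_k,\qquad
 U_{n,J}(x)=2^{k_n}\int_{I_{k_n}(x)^*}\phi_{n,J}.
\]
Call a dyadic interval $I$ \emph{light} if $\int_{I^*}w\le\theta m(I)$.
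Given $\delta>0$, call $x\in[0,1)$ \emph{regular} if every $I_{k_n}(x)$ is
light and
\begin{equation}\label{eq:regular}
 \sum_nU_{n,J}(x)\le\delta J\qquad(J=1,2,4,\ldots).
\end{equation}
Since $U_{n,J}$ increases with $J$, a regular center satisfies the same
bound with $2\delta$ for every $J\ge1$.

\begin{lemma}\label{lem:regular}
Put $\kappa=\delta/(2(L+1))$. The centers that are not regular have measure
at most $2(L+1)\|w\|_1/\theta+R(\theta)$.
\end{lemma}

\begin{proof}
If $x$ belongs to an interval $I$ that is not light, the average of $w$
over $I^*\ni x$ exceeds $\theta/(L+1)$. By the uncentered Hardy--Littlewood
inequality, such $x$ have measure at most $2(L+1)\|w\|_1/\theta$.

Fix $J$, and let $I\in\cD_k$ be light. If $k_n\ge k$, the sets $Q^*$ with
$Q\in\cD_{k_n}$ and $Q\subset I$ lie in $I^*$ and cover each point at most
$L+1$ times. Together with (G3), this gives
\begin{equation}\label{eq:future}
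 \int_I\sum_{n:\,k_n\ge k}U_{n,J}
 \le(L+1)\sum_n\int_{I^*}\phi_{n,J}
 \le(L+1)\,\Pi(J)\,\theta\,m(I).
\end{equation}
Let $\cG_n$ be generated by $\cD_{k_n}$ on $[0,1)$. Put $W_n(x)=U_{n,J}(x)$
if $I_{k_n}(x)$ is light, and $W_n(x)=0$ otherwise. Split an atom of
$\cG_n$ according to the first $i\ge n$ for which $I_{k_i}(x)$ is light.
The terms $W_n,\ldots,W_{i-1}$ vanish, and~\eqref{eq:future} bounds the
average of the later ones on each piece. So Lemma~\ref{lem:energy} applies
with $v=(L+1)\theta\,\Pi(J)$, and
\[
 m\Bigl\{x:\sum_nW_n(x)>\delta J\Bigr\}
 \le2\exp\Bigl(-\frac{\kappa J}{\theta\,\Pi(J)}\Bigr).
\]
Sum over $J=2^j$. If every $I_{k_n}(x)$ is light, then $W_n(x)=U_{n,J}(x)$
for all $n$, and the lemma follows.
\end{proof}

\subsection{Fluctuations in the dilation}
Lemma~\ref{lem:regular} controls averages over the ranges $Y_n$. For
cut-outs we need a bound at individual dilations. Here $C_\beta$ denotes a
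constant depending only on $\beta$.

\begin{lemma}\label{lem:bessel}
Suppose that $\psi_n\in L^2(\R)$ is real and has mean zero on each interval
of $\cD_{k_n}$. Then, for every $N$,
\[
 \int_\R\int_0^1\Bigl|\sum_{n\le N}\psi_n(y_n(u))\Bigr|^2du\,dx
 \le C_\beta\sum_{n\le N}\|\psi_n\|_2^2.
\]
\end{lemma}

\begin{proof}
For $l<n$, the corresponding cross term is $\int\psi_nh$, where
\[
 h(y)=\int_0^1\psi_l\bigl(y+(1+\rho u)(b_l-b_n)\bigr)\,du.
\]
This is a moving average over intervals of length
$\rho(b_l-b_n)\ge\rho(1-\beta)b_l$. Hence
$\|h'\|_2\le2\|\psi_l\|_2/(\rho(1-\beta)b_l)$. Subtract from $h$ its mean
on each interval of $\cD_{k_n}$. The Poincar\'e inequality
and~\eqref{eq:levels} give
\[
 \Bigl|\int\psi_nh\Bigr|\le2^{-k_n}\|\psi_n\|_2\|h'\|_2
 \le\frac{2\beta^{n-l}}{1-\beta}\|\psi_l\|_2\|\psi_n\|_2.
\]
Summing over $l<n$ and adding the diagonal terms proves the lemma.
\end{proof}

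\begin{lemma}\label{lem:dilations}
Suppose that $w\le\Gamma$. Let $D_x$ be the set of $u\in[0,1]$ such that
\begin{equation}\label{eq:pointwise}
 \sum_n\phi_{n,J}(y_n(u))\le4\delta J\qquad(J\ge1).
\end{equation}
The regular centers with $m(D_x)<1/2$ have measure at most
$C_\beta\Gamma\|w\|_1/\delta^2$.
\end{lemma}

\begin{proof}
Write $\phi_{n,J}=\bar\phi_{n,J}+\psi_{n,J}$, where $\bar\phi_{n,J}$ is the
average on the intervals of $\cD_{k_n}$. By (G1),
$\bar\phi_{n,J}(y_n(u))\le U_{n,J}(x)$. By (G3) and $\Pi(J)\le C_\beta J$,
\[
 \sum_n\|\psi_{n,J}\|_2^2\le\Gamma\sum_n\|\phi_{n,J}\|_1
 \le C_\beta J\,\Gamma\|w\|_1.
\]
If $x$ is regular and $u\notin D_x$, the sum in~\eqref{eq:pointwise}
exceeds $2\delta J$ for some $J=2^j$. By~\eqref{eq:regular}, we then have
$\sum_{n\le N}\psi_{n,J}(y_n(u))>\delta J$ for all large $N$.
Lemma~\ref{lem:bessel}, Chebyshev's inequality and Fatou's lemma bound the
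measure of these pairs $(x,u)$ by
$C_\beta\Gamma\|w\|_1\delta^{-2}\sum_j2^{-j}$. Markov's inequality in $x$
completes the proof.
\end{proof}

\section{Random weights and second moments}\label{sec:moments}

For $0<p<1$, put
\[
 \Delta(p)=\int_0^1\!\!\int_0^1\Bigl(\frac2{|u-u'|}\Bigr)^p du\,du'-1.
\]
Then $\Delta(p)\to0$ as $p\to0$. From now on, fix $\delta>0$ so that
$p=12\delta$ satisfies $p+\sigma<1$ and $4\Delta(p)\le\varepsilon$. This
fixes $\kappa$ in Lemma~\ref{lem:regular}. If $(b_n)$ is finite, all
products below stop at its last index.

\begin{lemma}\label{lem:second}
Let $D\subset[0,1]$ be measurable, with $m(D)\ge1/2$. Let $X_N(u)\ge0$ be
jointly measurable and, for each $u\in D$, a martingale of mean one with
respect to a common filtration. Suppose that the sets
$\{u\in D:X_N(u)>0\}$ decrease with $N$, and that
\begin{equation}\label{eq:correlation}
 \EE\,X_N(u)X_N(u')\le\Bigl(\frac2{|u-u'|}\Bigr)^p
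 \qquad(u,u'\in D,\ u\ne u').
\end{equation}
With probability at least $1-\varepsilon$, the intersection of the closures
of these sets supports a nonzero measure of finite $\sigma$-energy.
\end{lemma}

\begin{proof}
Let $\mu_N=X_N(u)\one_D(u)\,du$. Its total mass is a martingale with mean
$m(D)$ and variance at most $\Delta(p)$. It converges almost surely and in
$L^2$ to some $Z$, and $\PP(Z=0)\le4\Delta(p)\le\varepsilon$. Since
$p+\sigma<1$, the energies
\[
 \mathcal I_N=\iint|u-u'|^{-\sigma}\,d\mu_N(u)\,d\mu_N(u')
\]
have bounded expectations. By Fatou's lemma, $\liminf_N\mathcal I_N<\infty$
almost surely. When this holds and $Z>0$, take a weak limit along a
subsequence of bounded energy. The limit has mass $Z$ and the stated
support. Its energy is finite by lower semicontinuity.
\end{proof}

Such a measure has no atoms, and each set of positive measure for it has
Hausdorff dimension at least $\sigma$; see~\cite[Chapter~8]{Mattila}. In
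both applications, the event that $Z>0$ and $\liminf\mathcal I_N<\infty$ is
jointly measurable in the center and the random choices.

\subsection{Independent deletions}

\begin{proof}[Proof of Proposition~\ref{prop:main}(a)]
We may discard the empty intervals and those with $p_i=0$, so that the rest
are bounded. Take
\[
 w_k=\sum_{i:\,2^{-k}\le m(I_i)<2^{1-k}}q_i\one_{I_i}.
\]
Then $w\le\Gamma$ and $\|w\|_1=\tau$. Lemmas~\ref{lem:regular}
and~\ref{lem:dilations} show that $m(D_x)\ge1/2$, with error at most
$C(1+\Gamma)\tau/\theta+R(\theta)$.

Call $I_i$ \emph{near} if $\operatorname{dist}(x,I_i)\le Lm(I_i)$, and
\emph{far} otherwise. The probability, over $x$ and the deletions, that
some near interval is deleted is at most
\[
 \sum_ip_i(2L+1)m(I_i)\le(2L+1)\tau.
\]
We absorb this in the error by increasing $C$. It remains to avoid the far
intervals.

Fix $x$ with $m(D_x)\ge1/2$. By (G1), a far interval that meets $Y_n$ has
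length less than $2^{-k_n}$. By (G2), it meets no other $Y_l$. Let $P_n(u)$
be the set of indices of the far intervals containing $y_n(u)$, and define
\[
 X_N(u)=\prod_{n\le N}\exp\Bigl(\sum_{i\in P_n(u)}q_i\Bigr)\,
 \one\{\text{no $I_i$ with $i\in P_n(u)$ is deleted}\}.
\]
The factors have mean one, and different $n$ involve disjoint families of
intervals. Thus $X_N(u)$ is a martingale, and
\[
 \EE\,X_N(u)X_N(u')
 =\exp\Bigl(\sum_{n\le N}\ \sum_{i\in P_n(u)\cap P_n(u')}q_i\Bigr).
\]
An interval in the inner sum is longer than
$\rho b_n|u-u'|\ge2^{-k_n}|u-u'|$. It therefore contributes to some $w_k$
with $k_n<k\le k_n+J$, where $J=\lfloor\log_2(2/|u-u'|)\rfloor$. For
$u\in D_x$, the exponent is at most $4\delta J$ by~\eqref{eq:pointwise}.
This proves~\eqref{eq:correlation} with $D=D_x$.

The set of $u$ for which $y_n(u)$ avoids all deleted far intervals is
closed. The measure supplied by Lemma~\ref{lem:second} is therefore
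supported on this set for every $n$. Part~(a) follows.
\end{proof}

\subsection{Rearrangements}

\begin{proof}[Proof of Proposition~\ref{prop:main}(b)]
For a dyadic $Q\subset[0,1)$, let $F(Q)$ be the density of $K^g$ in $Q$.
Put $F_k(y)=F(I_k(y))$. For $Q\in\cD_k$, let $V_J(Q)$ be the variance of
$F_{k+J}$ on $Q$. Both $F(Q)$ and $V_J(Q)$ depend on $g$ only through $gQ$.

For each fixed $g$, apply Lemma~\ref{lem:regular} with
\[
 w_0=\one_{[0,1)\setminus K^g},\qquad w_k=(F_k-F_{k-1})^2\quad(k\ge1),
\]
extended by zero outside $[0,1)$, and with $w_k=0$ for $k<0$. Orthogonality
of martingale differences gives $\|w\|_1\le2\tau$. Discard the centers
$x\ge1-2b_1$. Let $\cQ_n$ be the family of intervals of $\cD_{k_n}$ that
meet $Y_n$. By (G1), a regular center satisfies
\begin{equation}\label{eq:cells}
 F(Q)\ge\frac12\quad(n\ge1,\ Q\in\cQ_n),\qquad
 \sum_n\sum_{Q\in\cQ_n}V_J(Q)\le2\delta J\quad(J\ge0).
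\end{equation}
So~\eqref{eq:cells} holds with error at most
$2b_1+C\tau/\theta+R(\theta)$.

Now fix $x$. By (G2), the intervals in $\bigcup_n\cQ_n$ are pairwise
disjoint. Let $\cA$ be generated by the bits $\xi_I$ for which $I$ is
contained in none of them. It determines every $gQ$, $Q\in\bigcup_n\cQ_n$,
and hence the event~\eqref{eq:cells}. Condition on $\cA$, and suppose that
this event occurs. The rearrangements inside the different $Q$ are still
independent. Define
\[
 X_N(u)=\prod_{n\le N}\frac{\one_{K^g}(y_n(u))}{F(I_{k_n}(y_n(u)))}.
\]
For fixed $y\in Q$, the point $g(y)$ is uniformly distributed in $gQ$. Thus
$X_N(u)$ is a martingale of mean one.

Let $u\ne u'$, and put $y=y_n(u)$, $y'=y_n(u')$. If these points lie in
different members of $\cQ_n$, their factors are independent. Otherwise,
they lie in a common $Q\in\cQ_n$. Let $P$ be the smallest dyadic interval
containing both, with halves $P_0$ and $P_1$. Since
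$|y-y'|\ge2^{-k_n}|u-u'|$, the interval $P$ lies at most
$J=\lfloor\log_2(1/|u-u'|)\rfloor$ generations below $Q$. Its image $gP$ is
uniformly distributed among the dyadic subintervals of $gQ$ of the same
length. The bits inside $P_0$ and $P_1$ are independent, so
\[
 \EE\,\one_{K^g}(y)\one_{K^g}(y')=\EE\,F(P_0)F(P_1)\le\EE\,F(P)^2
 \le F(Q)^2+V_J(Q).
\]
Divide by $F(Q)^2$ and multiply over $n$. From~\eqref{eq:cells} we obtain
$\EE X_N(u)X_N(u')\le e^{8\delta J}$, which implies~\eqref{eq:correlation}
with $D=[0,1]$.

The map $g$ is continuous at each point that is not a dyadic rational.
Since $K$ is closed, the closure of $K^g$ exceeds $K^g$ by a countable set
at most. The measure from Lemma~\ref{lem:second} has no atoms, so it gives
full mass to $\{u:y_n(u)\in K^g\text{ for all }n\}$. This proves part~(b).
\end{proof}

\section{The finite tree and sharpness}

We quote the estimates of Jiang and Xi~\cite[Sections~3--5]{JX} with upper
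ratio bound $1/2$. Suppose that $b_1\le1/8$ and
$0<\alpha\le b_{n+1}/b_n\le1/2$. Let $\tau\in(0,1)$, and let $M\ge2$ and
$d,h,r_0\ge1$ be integers. Define
\[
 s_1=Mr_0+(M-1)h,\qquad s_k=2M(h+s_{k-1})+(M-1)h\quad(2\le k\le d).
\]
Their tree with $M$ children, height $d$, gaps $h$ and smallest window
length $r_0$ gives a random $1$-periodic set $B$ with the following
property. For $x\in[0,1)$ outside a fixed set of measure at most
$32M^d2^{-h}$,
\begin{equation}\label{eq:JX}
\begin{split}
 &\PP\bigl(\exists t\in[1,2]\ \forall n\le s_d:\ x+tb_n\notin B\bigr)\\
 &\qquad\le(1-2^{1-M})^d+
 \sup_{r\ge r_0}40Mr\,\alpha^{-2r}e^{-\tau(M-1)r/2}.
\end{split}
\end{equation}
This combines Lemma~3.2, equation~(4.4) and Lemma~5.1 of~\cite{JX}.

We also need the form of $B$. It is built from finitely many independent
tables. Each has independent, identically distributed entries, indexed by
the intervals of one $\cD_k$ in $[0,1)$. A point reads selector tables to
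reach a leaf, and belongs to $B$ if its entry in the table of that leaf is
one. The leaf entries are Bernoulli-$\tau$ variables, and the grid of a
leaf is at least as fine as the grids read on the way to it. This has two
consequences.
\begin{enumerate}
\item[(T1)] Given the selector tables, $[0,1)$ is partitioned into finitely
many dyadic intervals, which belong to $B$ independently with probability
$\tau$.
\item[(T2)] The law of $B\cap[0,1)$ is unchanged when a fixed rearrangement
permutes the dyadic intervals.
\end{enumerate}

\begin{lemma}\label{lem:tree}
There is an absolute constant $M_0$ with the following property. Let
$M\ge M_0$ be an integer, let $\tau\in(0,1)$, and suppose that
\[
 \tau(M-1)\ge2+4\log(1/\alpha),\qquad N\ge\exp(e^M).
\]
Let $b_1,\ldots,b_N$ satisfy the ratio bounds above, with $b_1\le1/8$. Then
there is a random periodic set $B$, satisfying \textup{(T1)} and
\textup{(T2)}, such that
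\[
 \EE\,m\{x\in[0,1):\exists t\in[1,2]\ \forall n\le N,\ x+tb_n\notin B\}
 \le3\tau.
\]
\end{lemma}

\begin{proof}
Continue the sequence with ratio $1/2$. Take $d=M2^M$, $h=2dM$ and
$r_0=M^2$. The two terms in~\eqref{eq:JX} are at most $e^{-2M}$ and
$40M^3e^{-M^2}$, and the excluded centers have measure at most
$32\cdot2^{-dM}$. For large $M$, each of these is at most $1/M\le\tau$.
Finally, $s_k\le5Ms_{k-1}$, so
$s_d\le(5M)^d(r_0+h)\le\exp(e^M)\le N$ when $M$ is large.
\end{proof}

By (T1), we may fix the selectors so that the bound $3\tau$ remains true
for the expectation over the leaf tables. Extend each interval of the
partition slightly to the left, making it open, so that no point lies in
more than two intervals. This gives a finite random cut-out in which each
point is deleted with probability at most $2\tau$, and whose deleted set
contains $B\cap[0,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
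Choose $\tau_{k,l}>0$, for $k\in\Z$ and $l\in\N$, with sum less than
$\eta/2$. For each pair $(k,l)$, apply Lemma~\ref{lem:tree} with
\[
 \tau=\tau_{k,l},\qquad b_n=2^ka_{N+n}\quad(n\le N),\qquad
 M=\lfloor\log\log N\rfloor.
\]
Here we can take $\alpha$ with $\log(1/\alpha)=o(\log\log N)$, so the
hypotheses hold when $N=N(k,l)$ is large. Let $B_{k,l}$ be the resulting
sets, chosen independently.

For part~(a), combine the corresponding finite cut-outs into one cut-out
$E$. Each point is deleted with probability less than $\eta$. If
$x\ge0$ and $s\in S(E,x)\cap[2^k,2^{k+1}]$, then the points $x+sa_n$,
$n\ge2$, lie in $[0,1)$ and avoid $B_{k,l}$. For every $l$, such centers
are therefore contained in a set of expected measure at most $3\tau_{k,l}$.
Letting $l\to\infty$ shows that they form a null set almost surely. A
center $x<0$ has $S(E,x)=\varnothing$, since $a_n\to0$. Take the union over
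$k$.

For part~(b), remove from $[0,1)$ all the sets $B_{k,l}$ and all dyadic
rationals, and call the result $E$. Then $\EE\,m(E)>1-\eta$. Let $g$ be
independent of $E$. Since $E$ contains no dyadic rational, $E^g$ misses the
union of the dyadic intervals $I$ with $gI\subset B_{k,l}$. By (T2), this
union has the same law as $B_{k,l}\cap[0,1)$. The preceding argument gives
$S(E^g,x)=\varnothing$ for almost every $x$, for almost every pair $(E,g)$.
By Fubini's theorem, some realization of $E$ with $m(E)>1-\eta$ has the
required property.
\end{proof}

\section{Consequences and the role of the hypotheses}

Theorem~\ref{thm:main} applies to a small random modification of any
compact set, whatever its arithmetic structure.

\begin{corollary}\label{cor:gaps}
Assume~\eqref{eq:hyp}. Let $K\subset[0,1]$ be compact and $\gamma\in(0,1)$.
Form $E$ by adding to $K$ each component of $[0,1]\setminus K$
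independently with probability $\gamma$. Almost surely, $S(E,x)$ has
Hausdorff dimension one for almost every $x\in K$.
\end{corollary}

\begin{proof}
The set $E$ contains $K$. It is a random cut-out by disjoint intervals with
$p_i=1-\gamma$, and so it is nondegenerate.
\end{proof}

The quantitative statement also shows that the doubly exponential size of
the tree cannot be avoided, even for the sequence $2^{-n}$. Let $\tau_N$ be
the infimum of those $\tau$ for which there is a random cut-out $E$,
deleting each point with probability at most $\tau$, such that
\begin{equation}\label{eq:finite}
 \EE\,m\{x\in[0,1):\exists t\in[1,2],\
 x+t2^{-n}\in E\text{ for }3\le n\le N\}\le\frac12.
\end{equation}

\begin{corollary}\label{cor:finite}
There is an absolute constant $C_0$ such that, for all large $N$,
\[
 \frac1{C_0\log\log N}\le\tau_N\le\frac{C_0}{\log\log N}.
\]
\end{corollary}

\begin{proof}
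For the upper bound, apply Lemma~\ref{lem:tree} and the paragraph after it
to $2^{-4},\ldots,2^{-N}$, with $\alpha=1/2$,
$M=\lfloor\log\log(N-3)\rfloor$ and $\tau=5/(M-1)$.

For the lower bound, suppose that~\eqref{eq:finite} holds with
$\tau\le1/2$. Intersect the intervals with $(-1,2)$. Then
$\Gamma\le2\tau\le1$ and $\sum_iq_im(I_i)\le6\tau$. Use
Proposition~\ref{prop:main}(a) with $\beta=\sigma=1/2$, $\varepsilon=1/16$
and $\theta=\kappa/(2\log\log N)$. Since $\Pi(J)\le\min\{J,N\}$, we have
$R(\theta)=O(1/\log N)$, which is at most $1/16$ for large $N$. For
$x\le3/4$, the copies under consideration lie in $[0,1]$. The expectation
in~\eqref{eq:finite} is therefore at least
$3/4-1/8-12C\tau/\theta$. It follows that $\tau\ge\theta/(96C)$.
\end{proof}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:rearrange}
use~\eqref{eq:hyp} only through Lemma~\ref{lem:count}. They apply to every
sequence with $a_{n+1}\le\beta a_n$, $\beta<1$, that
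satisfies~\eqref{eq:series}. For the family
\[
 a_n=\exp\bigl(-n(\log\log n)^r\bigr),\qquad r>0,
\]
with $n$ large, their conclusions hold when $r\ge1$ and fail when $r<1$.

The remaining hypothesis is randomness, and we have not been able to remove
it. The estimates of Section~\ref{sec:centers} are deterministic.
Randomness enters in Section~\ref{sec:moments}, where it makes the tests at
different terms of the sequence independent. In a fixed set, the parts
near the points $x+ta_n$ may be correlated in a way that depends on the
exact values of the $a_n$. Corollary~\ref{cor:gaps} and
Theorem~\ref{thm:rearrange} show that a compact set of positive measure
avoiding a sequence with~\eqref{eq:hyp} could not keep this property at
almost any of its points under either of the two random perturbations.
Whether such a set exists is the part of the conjecture left open here.

\begin{thebibliography}{99}

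\bibitem{Bourgain}
J. Bourgain, \emph{Construction of sets of positive measure not containing
an affine image of a given infinite structure}, Israel J. Math.
\textbf{60} (1987), 333--344.

\bibitem{BY}
A. Burgin and C. H. Yip, \emph{The Erd\H{o}s similarity problem for
polynomials and analytic maps}, arXiv:2611.19824.

\bibitem{Chlebik}
M. Chleb\'ik, \emph{On the Erd\H{o}s similarity problem}, preprint, 2015.

\bibitem{Eigen}
S. J. Eigen, \emph{Putting convergent sequences into measurable sets},
Studia Sci. Math. Hungar. \textbf{20} (1985), 411--412.

\bibitem{Erdos}
P. Erd\H{o}s, \emph{Problems}, Math. Balkanica \textbf{4} (1974), 203--204.

\bibitem{Falconer}
K. J. Falconer, \emph{On a problem of Erd\H{o}s on sequences and measurable
sets}, Proc. Amer. Math. Soc. \textbf{90} (1984), 77--78.

\bibitem{FLX}
D.-J. Feng, C.-K. Lai and Y. Xiong, \emph{Erd\H{o}s similarity problem via
bi-Lipschitz embedding}, Int. Math. Res. Not. (2024).

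\bibitem{Garsia}
A. M. Garsia, \emph{Martingale Inequalities: Seminar Notes on Recent
Progress}, Benjamin, 1973.

\bibitem{IY}
A. Iosevich and A. Yavicoli, \emph{The geometric case of the Erd\H{o}s
Similarity Conjecture. A human exposition of the OpenAI proof},
arXiv:2611.02454.

\bibitem{JX}
K. Jiang and L. Xi, \emph{The Erd\H{o}s similarity problem for null
sequences with adjacent ratios bounded below}, arXiv:2610.11449.

\bibitem{JLM}
Y. Jung, C.-K. Lai and Y. Mooroogen, \emph{Fifty years of the Erd\H{o}s
similarity conjecture}, arXiv:2412.11062.

\bibitem{Kahane}
J.-P. Kahane, \emph{Positive martingales and random measures}, Chinese Ann.
Math. Ser. B \textbf{8} (1987), 1--12.

\bibitem{Kol}
M. N. Kolountzakis, \emph{Infinite patterns that can be avoided by
measure}, Bull. London Math. Soc. \textbf{29} (1997), 415--424.

\bibitem{KM}
N. Kulkarni and N. Mora Cu\'ellar, \emph{Exceptional parameters in the
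Erd\H{o}s similarity problem}, arXiv:2611.15734.

\bibitem{Lyons}
R. Lyons, \emph{Random walks, capacity and percolation on trees}, Ann.
Probab. \textbf{20} (1992), 2043--2088.

\bibitem{Mattila}
P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces},
Cambridge University Press, 1995.

\bibitem{MY}
Y. Mooroogen and A. Yavicoli, \emph{Toral configuration entropy and the
Erd\H{o}s similarity conjecture}, arXiv:2612.43845.

\bibitem{OAIdyadic}
OpenAI, \emph{The dyadic case of the Erd\H{o}s similarity conjecture},
preprint, 2026, github.com/openai/math.

\bibitem{OAIgeometric}
OpenAI, \emph{The geometric case of the Erd\H{o}s similarity conjecture},
preprint, 2026, github.com/openai/math.

\bibitem{Yav}
A. Yavicoli, \emph{The Erd\H{o}s similarity conjecture for uncountable
sets}, arXiv:2612.43180.

\bibitem{Yip}
C. H. Yip, \emph{A resolution of the Erd\H{o}s similarity problem in the
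large}, arXiv:2611.14056.

\end{thebibliography}

\end{document}
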